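\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\LL}{\mathcal L}
\newcommand{\oX}{\overline X}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{K\"ahler--Ricci shrinkers and Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sun and Zhang that every K\"ahler--Ricci shrinker is naturally a polarized Fano fibration, and hence a quasi-projective variety. The proof has two steps:
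\begin{itemize}[leftmargin=*]
\item the critical values of the soliton potential satisfy a Morse-type inequality, which forces the critical set to be compact and takes the place of Birkar's boundedness theorem;
\item a symplectic cut then compactifies the shrinker to a projective orbifold, and the divisor at infinity defines the fibration.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,J,\omega)$ be a connected complete K\"ahler manifold of complex dimension $n$, with Riemannian metric $g$. Together with a smooth function $f:X\to\R$, it is called a \emph{K\"ahler--Ricci shrinker} if $\xi=J\nabla f$ is a holomorphic Killing field and
\begin{equation}\label{e:soliton}
\mathrm{Ric}(\omega)+\ii\p\bar\p f=\omega .
\end{equation}
The purpose of this paper is to give a simpler proof of the following result, which makes no assumption on the curvature or the topology of $X$.

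\begin{theorem}[{Sun--Zhang \cite[Theorems 1.1 and 3.1]{SZ}}]\label{t:intro}
Every K\"ahler--Ricci shrinker carries a natural structure of polarized Fano fibration. In particular it is a quasi-projective variety.
\end{theorem}

The terminology is recalled in Definition \ref{d:pff}, and the word ``natural'' is made precise in Theorem \ref{t:main}.

The main difficulty is to show that the critical set of $f$ is compact. Sun and Zhang perturb $\xi$ to the generator of a circle action, using the convexity theorem of \cite{HNP}, and compute the Ricci curvature of the K\"ahler reductions. They carry a $\delta$-lc log Calabi--Yau structure across four types of walls and apply Birkar's boundedness theorem \cite{Birkar}. They then bound the orders of the local orbifold groups using the semicontinuity of normalized volumes \cite{BL}. Hallgren and Zhang \cite{HZ} extended this strategy to singular shrinkers. The compactness is also a consequence of the recent scalar curvature bound of Li and Zhang \cite{LZ}, whose proof uses heat kernel estimates and the compactness theory of Ricci flows.

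We obtain it instead from one inequality. Normalize $f$ by $\Delta_gf-|\nabla f|^2+2f=0$. Then for every regular value $c$,
\begin{equation}\label{e:intro}
\sum_{f(Q)<c}b(Q)\,f(Q)\le 0,
\end{equation}
where $Q$ runs over the components of the critical set and $b(Q)=\dim H^*(Q;\Q)$. Since $f$ is proper and bounded below, only finitely many terms can be negative, so the critical values are bounded. The reason for \eqref{e:intro} is that $-f(Q)$ is the sum of the weights of $\xi$ at $Q$. For a circle action, Morse theory shows that positive weights are at least as numerous as negative ones in any sublevel set. We apply this to the fixed locus of each root of unity and add the results. A weight $a$ is then counted $|a|$ times, so the count of signs becomes the sum of the weights.

The Morse theory involved goes back to Atiyah--Bott \cite{AB} and Kirwan \cite{Kirwan}. Goldin, Holm and Knutson \cite{GHK} applied it to all fixed loci at once in order to compute the orbifold cohomology of torus quotients. For closed manifolds with isolated fixed points, the vanishing of the sum of all weights is due to Hattori \cite{Hattori}. Our argument was suggested by the fact that the sum of the weights at a wall governs the change in the derived category of a GIT quotient \cite{HL,BFK}. To our knowledge, \eqref{e:intro} and its application to shrinkers are new.

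To pass from compactness to Theorem \ref{t:intro} we use the base point free theorem, as do Sun and Zhang. We apply it on a symplectic cut \cite{Lerman} of $X$ rather than on a reduction. The cut is a projective variety containing $X$, so there is no map to extend and no embedding to construct by $L^2$ estimates. The same use of the cut appears, for orbifold shrinker surfaces, in \cite{Orb}.

Apart from standard foundations, the proof quotes only the two classical theorems of Section \ref{s:classical}, the properness of $f$, and the completeness of $\nabla f$. No result of \cite{SZ} is used.

\section{Algebro-geometric background}

\subsection{Polarized Fano fibrations}
Varieties are irreducible and quasi-projective over $\C$. When a compact torus $\T$ acts, we identify $\theta\in\Lie(\T)$ with the vector field it generates. A function $F$ has \emph{weight} $\alpha\in\Lie(\T)^*$ if $\theta F=\ii\langle\alpha,\theta\rangle F$ for all $\theta$.

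\begin{definition}[{\cite[Section 2]{SZ}}]\label{d:pff}
A \emph{Fano fibration} is a surjective projective morphism $\pi:X\to Y$ of normal varieties such that $\pi_*\mathcal O_X=\mathcal O_Y$, the variety $X$ is klt, and $-K_X$ is $\pi$-ample. It is \emph{polarized} by $\xi\in\Lie(\T)$ if $\T$ acts compatibly on $X$ and $Y$, the base $Y=\Spec R$ is affine with exactly one fixed point, and $\langle\alpha,\xi\rangle>0$ for every non-zero weight $\alpha$ occurring in $R$.
\end{definition}

\subsection{Two classical theorems}\label{s:classical}
The first is the orbifold version of the Kodaira embedding theorem.

\begin{theorem}[Baily \cite{Baily}]\label{t:baily}
Let $M$ be a compact connected complex orbifold, and let $A$ be a holomorphic orbifold line bundle on $M$ with a hermitian metric of positive curvature. Then the underlying complex space of $M$ is a normal projective variety, on which a positive power of $A$ is an ample line bundle.
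\end{theorem}

\begin{theorem}[{Base point free theorem \cite[Theorem 3.3]{KM}}]\label{t:bpf}
Let $M$ be a projective klt variety. Let $D$ be a nef Cartier divisor such that $aD-K_M$ is ample for some $a>0$. Then $|dD|$ is base point free for all large integers $d$.
\end{theorem}

Recall also that quotient singularities are klt \cite[Proposition 5.20]{KM}.

\section{Algebraicity of shrinkers}

Let $(X,J,\omega,f)$ be a K\"ahler--Ricci shrinker. By Cao--Zhou \cite[Theorem 1.1]{CZ}, $f$ is proper and bounded below. By Z.-H. Zhang \cite{Zhang}, the vector field $\nabla f$ is complete.

The flow of $\xi$ consists of holomorphic isometries fixing a minimum point of $f$. Its closure in the isometry group is therefore a compact torus $\T$, which preserves $J$, $\omega$ and $f$. For $m\geq0$, let $R_m$ be the linear span of those holomorphic sections of $-mK_X$ which are eigenvectors of $\T$. We prove Theorem \ref{t:intro} in the following form.

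\begin{theorem}\label{t:main}
The complex manifold $X$ underlies a smooth quasi-projective variety with the following properties.
\begin{enumerate}[(1)]
\item There is a Fano fibration $\pi:X\to Y$ polarized by $\xi$.
\item For each $m\geq0$, the space of regular sections of $-mK_X$ is $R_m$. Hence $Y=\Spec R_0$ and $X=\Proj\bigoplus_{m\geq0}R_m$, so the algebraic structure and the fibration depend only on $(X,J,\xi)$.
\end{enumerate}
\end{theorem}

Consider the $\T$-invariant volume form $\nu=e^{-f}\omega^n$. In local holomorphic coordinates $z_j$, write $\nu$ as $e^{-\varphi}$ times the Euclidean volume form. Then \eqref{e:soliton} says that $\omega=\ii\p\bar\p\varphi$. Thus $\nu$ is a positively curved metric on $-K_X$. If $X$ is compact, it is a Fano manifold and the theorem holds with $Y$ a point. From now on $X$ is non-compact.

For $\theta\in\Lie(\T)$ put $V_\theta=-J\theta$, and let $Z_\theta=\frac12(V_\theta-\ii\theta)$ be the corresponding holomorphic vector field. Define a real $\T$-invariant function $u_\theta$, linear in $\theta$, by $\LL_{V_\theta}\nu=-2u_\theta\nu$. As $\LL_\theta\nu=0$, we have $\LL_{Z_\theta}\nu=-u_\theta\nu$, that is,
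\begin{equation}\label{e:u}
u_\theta=Z_\theta\varphi-\sum_j\frac{\p Z^j_\theta}{\p z_j}.
\end{equation}
Applying $\bar\p$ gives $\iota_{Z_\theta}\omega=\ii\,\bar\p u_\theta$. Hence $\iota_\theta\omega=-du_\theta$, or equivalently $\nabla u_\theta=V_\theta$. Since $V_\xi=\nabla f$, we may add a constant to $f$ so that $f=u_\xi$. This is the normalization used in the introduction.

The critical set of $f$ is the zero set of $\xi$, which is the fixed submanifold $X^\T$. Its components $Q$ are compact, and each sublevel set of $f$ contains finitely many of them. Near a point of $Q$ there are holomorphic coordinates in which $\T$ acts diagonally, so that
\begin{equation}\label{e:linear}
Z_\theta=\sum_j\langle\alpha_j,\theta\rangle\, z_j\frac{\p}{\p z_j}.
\end{equation}
Let $\mathcal A_Q$ be the list of the non-zero $\alpha_j$, with multiplicities. These are the weights of the normal bundle of $Q$. By \eqref{e:u},
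\begin{equation}\label{e:weights}
u_\theta(Q)=-\sum_{\alpha\in\mathcal A_Q}\langle\alpha,\theta\rangle .
\end{equation}
The Hessian of $f$ along $Q$ is the linearization of $V_\xi$, so its normal eigenvalues are the numbers $\langle\alpha,\xi\rangle$ with $\alpha\in\mathcal A_Q$. None of them vanishes, because the flow of $\xi$ is dense in $\T$. Thus $f$ is a Morse--Bott function. The key step is the next statement.

\begin{proposition}\label{p:key}
Inequality \eqref{e:intro} holds for every regular value $c$ of $f$, and the critical set of $f$ is compact.
\end{proposition}

We postpone its proof and deduce Theorem \ref{t:main}(1). We begin by replacing $\xi$ with a periodic vector field.

\begin{lemma}\label{l:circle}
There is $\eta\in\Lie(\T)$, generating an effective action of $S^1=\R/2\pi\mathbb Z$, such that $u_\eta$ is proper and bounded below, has compact critical set, and has complete gradient.
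\end{lemma}

\begin{proof}
Choose $c$ larger than all critical values of $f$, and set $\Omega=\{f\le c\}$. The flow of $\nabla f$ identifies $\{f\geq c\}$ with $\p\Omega\times[0,\infty)$. Let $\tau$ be the second coordinate. Each $V_\theta$ commutes with $V_\xi=\p_\tau$, so the function $V_\theta\tau$ is independent of $\tau$. Since $\p\Omega$ is compact, there is a ball $B\subset\Lie(\T)$ centered at $\xi$ such that
\[
\tfrac12\le V_\theta\tau\le2\quad\text{on }\{f\geq c\},\quad\text{for all }\theta\in B.
\]
For $\theta\in B$ it follows that $V_\theta=\nabla u_\theta$ is complete, that its zeros lie in $\Omega$, and that each of its backward trajectories meets $\Omega$. The last property gives $u_\theta\geq\min_\Omega u_\theta$ on $X$.

Now pick a rational $\eta\in B$ with $2\eta-\xi\in B$. Then $2u_\eta=f+u_{2\eta-\xi}\geq f-C$ for a constant $C$, so $u_\eta$ is proper. Finally, rescale $\eta$ by a positive constant so that its minimal period is $2\pi$.
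\end{proof}

Fix such an $\eta$. The field $Z_\eta$ generates a holomorphic $\C^*$-action on $X$. Let $\C^*$ act on $X\times\C$ by $\lambda(x,w)=(\lambda x,\lambda w)$, and put
\[
\hat Z=Z_\eta+w\p_w,\qquad \hat\nu=\nu\wedge e^{-|w|^2}\ii\,dw\wedge d\bar w,\qquad \hat u=u_\eta+|w|^2-1 .
\]
The curvature of $\hat\nu$ is the K\"ahler form $\omega+\ii\,dw\wedge d\bar w$, and $\LL_{\hat Z}\hat\nu=-\hat u\hat\nu$. So \eqref{e:u} holds for these data, and the gradient flow of $\hat u$ is the action of $e^s$, $s\in\R$. The function $\hat u$ is proper and bounded below, with compact critical set. Fix a positive integer $k_0$ larger than all its critical values, and let
\[
W=\{q\in X\times\C\mid \hat u(e^sq)>k_0\text{ for some }s\in\R\}.
\]
This is an invariant open set containing $X\times\C^*$. By properness, any finite limit of $\hat u$ at an end of a gradient line is a critical value. Along each gradient line in $W$, therefore, $\hat u$ increases from a value below $k_0$ to $+\infty$. For every $k\geq k_0$ we obtain a diffeomorphism
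\begin{equation}\label{e:product}
\R\times\hat u^{-1}(k)\longrightarrow W,\qquad (s,q)\longmapsto e^sq .
\end{equation}
The level set $\hat u^{-1}(k)$ is compact and has no $S^1$-fixed point. Hence $\C^*$ acts properly on $W$ with finite stabilizers, and
\[
\oX=W/\C^*
\]
is a compact connected complex orbifold. Its charts are $U\to U/\Gamma$, where $\Gamma$ is the stabilizer of a point and $U$ is a small $\Gamma$-invariant holomorphic slice through that point. The map $x\mapsto[x,1]$ identifies $X$ with the complement of the divisor $D=\{w=0\}$ in $\oX$.

The action on $X$ is effective, so a non-trivial element of $\Gamma$ fixes a subset of codimension at least two in $X\times\C$. The charts are thus unramified in codimension one, and $K_{\oX}$ and $D$ pull back to $K_U$ and $\operatorname{div}(w|_U)$. If $v$ is a meromorphic $n$-vector field on a chart, lift it to $W$ and take the wedge product with $\hat Z$. The result $\hat Z\wedge v$ is invariant and does not depend on the lift. For integers $m\geq0$ and $k$, the rule $v^{\otimes m}\mapsto w^k(\hat Z\wedge v)^{\otimes m}$ gives, locally on $\oX$, an identification of holomorphic sections
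\begin{equation}\label{e:dictionary}
\{\text{sections of }-mK_{\oX}+kD\}\cong\{\text{sections $\sigma$ of }-mK_W\text{ with }\LL_{\hat Z}\sigma=k\sigma\}.
\end{equation}

\begin{lemma}\label{l:positive}
For every integer $k\geq k_0$, the orbifold line bundle $-K_{\oX}+kD$ has a hermitian metric of positive curvature.
\end{lemma}

\begin{proof}
This is the reduction of a prequantum line bundle \cite{GS}, and the computation is that of Kiselman's minimum principle \cite{Kiselman}. Regard $\hat\nu$ as a metric on $-K_W$. By \eqref{e:product}, each $\C^*$-orbit meets $\hat u^{-1}(k)$ in a single $S^1$-orbit. Taking the norm of $\sigma$ there defines, through \eqref{e:dictionary}, a metric on $-K_{\oX}+kD$.

Let $y$ be coordinates on a slice $U$. The map $(y,t)\mapsto e^ty$ is a local biholomorphism $U\times\C\to W$, under which $\hat Z=\p_t$. Write the pullback of $\hat\nu$ as $e^{-\psi}$ times the Euclidean volume form. Then $\psi$ is strictly plurisubharmonic and depends only on $y$ and $s=\operatorname{Re}t$. By \eqref{e:u} we have $\hat u=\frac12\psi_s$. So the level set $\hat u=k$ is a smooth graph $s=s(y)$, determined by $\psi_s=2k$.

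The frame $\sigma=e^{kt}\p_t\wedge\p_{y_1}\wedge\dots\wedge\p_{y_n}$ has squared norm a constant multiple of $e^{-\chi}$, where $\chi(y)=\psi(y,s(y))-2ks(y)$. The equation $\psi_s=2k$ gives $\chi_j=\psi_j$ and $s_{\bar l}=-\psi_{s\bar l}/\psi_{ss}$. Therefore
\[
\chi_{j\bar l}=\psi_{j\bar l}-\frac{\psi_{js}\psi_{s\bar l}}{\psi_{ss}}
=\psi_{j\bar l}-\frac{\psi_{j\bar t}\,\psi_{t\bar l}}{\psi_{t\bar t}} .
\]
This is a Schur complement of the complex Hessian of $\psi$, so it is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(1)]
By Lemma \ref{l:positive} and Theorem \ref{t:baily}, $\oX$ is a projective variety with quotient singularities, and $kD-K_{\oX}$ is ample for all $k\geq k_0$. In particular $X=\oX\setminus D$ is quasi-projective and $-K_X$ is ample. Dividing by $k$ and letting $k\to\infty$ shows that $D$ is nef.

Apply Theorem \ref{t:bpf} to a Cartier multiple of $D$. We get a morphism $\oX\to\mathbb P^N$ under which a positive multiple of $D$ is the pullback of a hyperplane. Over the complement of that hyperplane it is a projective morphism $X\to\C^N$. Let $\pi:X\to Y$ be the first map in its Stein factorization. Then $\pi_*\mathcal O_X=\mathcal O_Y$, and $Y$ is normal. It is also affine, being finite over $\C^N$. So $\pi$ is a Fano fibration over $Y=\Spec R$, where $R$ is the ring of regular functions on $X$.

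The action of $\T$ on the first factor of $X\times\C$ descends to $\oX$ and preserves $D$. It is an action by algebraic automorphisms, since $\oX$ is projective. The space of regular sections of $-mK_X$ is
\begin{equation}\label{e:union}
\bigcup_{k\geq0}H^0(\oX,-mK_{\oX}+kD),
\end{equation}
a union of finite-dimensional representations of $\T$. Taking $m=0$, we see that $\T$ acts on $Y$ compatibly with $\pi$, and that $R$ is the direct sum of its weight spaces.

Suppose that $F\in R$ has weight $\alpha$ with $\langle\alpha,\xi\rangle\le0$. Since $V_\xi F=\langle\alpha,\xi\rangle F$, the function $|F|$ is non-increasing along the flow of $\nabla f$. Every backward trajectory meets the compact set $\Omega$ from the proof of Lemma \ref{l:circle}. So $|F|$ attains its maximum, and $F$ is constant. Thus every non-zero weight of $R$ is positive on $\xi$, and the functions of weight zero are the constants. The sum of the non-zero weight spaces is then an invariant maximal ideal, and defines a fixed point of $Y$. This ideal vanishes at every fixed point, so there is no other.
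\end{proof}

We turn to Proposition \ref{p:key}. The tool is a form of Kirwan's formula for the Betti numbers of a circle quotient \cite{Kirwan}. Its short proof is included in the Appendix.

\begin{lemma}\label{l:morse}
Let $S^1$ act on a manifold $N$, whose components may have different dimensions. Let $h:N\to\R$ be an invariant Morse--Bott function, proper and bounded below, and let $c$ be a regular value. Assume that in $\{h\le c\}$ the critical points are exactly the fixed points. For a critical component $Q$, let $2n_Q^+$ and $2n_Q^-$ be the numbers of positive and negative eigenvalues of the Hessian. Then
\[
\sum_{h(Q)<c}b(Q)\,(n^+_Q-n^-_Q)=b\big(h^{-1}(c)/S^1\big)\geq0 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p:key}]
Fix a regular value $c$. Until \eqref{e:intro} is proved, $Q$ runs over the finitely many components with $f(Q)<c$. Every $\theta\in\Lie(\T)$ close enough to $\xi$ has two properties:
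\begin{itemize}
\item $\langle\alpha,\theta\rangle$ is non-zero and has the sign of $\langle\alpha,\xi\rangle$, for all $Q$ and all $\alpha\in\mathcal A_Q$;
\item in $\{f\le c\}$, the zeros of $\theta$ are those of $\xi$.
\end{itemize}
Near the components $Q$, the second property follows from the first and \eqref{e:linear}. On the rest of the compact set $\{f\le c\}$, it holds because $|\xi|$ is bounded away from zero.

Take such a $\theta$ which is rational, and an integer $r>0$ such that $r\theta$ generates an action of $S^1$. The normal weights of this action are the non-zero integers $a_\alpha=\langle\alpha,r\theta\rangle$. For $\zeta\in S^1\subset\C^*$, the fixed locus $X^\zeta$ is a closed invariant submanifold containing every $Q$. The field $\nabla f$ is tangent to it, so $f|_{X^\zeta}$ is a Morse--Bott function with the same critical set as $f$. The normal bundle of $Q$ in $X^\zeta$ consists of the weight spaces with $\zeta^{a_\alpha}=1$. Lemma \ref{l:morse} for $N=X^\zeta$ therefore reads
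\[
\sum_Q b(Q)\sum_{\alpha\in\mathcal A_Q,\ \zeta^{a_\alpha}=1}\operatorname{sign}(a_\alpha)\geq0 .
\]
Add these inequalities over the finitely many $\zeta$ for which some term is present. The equation $\zeta^{a}=1$ has exactly $|a|$ solutions, so by \eqref{e:weights} we get
\begin{equation}\label{e:sum}
0\le\sum_Qb(Q)\sum_{\alpha\in\mathcal A_Q}a_\alpha=-r\sum_Qb(Q)\,u_\theta(Q).
\end{equation}
Dividing by $r$ and letting $\theta\to\xi$ proves \eqref{e:intro}.

Now let $Q_0$ be any critical component with $f(Q_0)>0$. Applying \eqref{e:intro} with $c>f(Q_0)$ gives
\[
f(Q_0)\le\sum_{f(Q)<0}b(Q)\,|f(Q)| .
\]
The right-hand side is a finite sum independent of $Q_0$. As $f$ is proper and bounded below, its critical set is compact.
\end{proof}

\begin{remark}
By the equality in Lemma \ref{l:morse}, the quantity in \eqref{e:sum} is the dimension of the orbifold cohomology of $f^{-1}(c)/S^1$. When $\xi$ is periodic, the proof says that this non-negative integer drops each time $c$ crosses a positive critical value. This is why there are only finitely many walls.
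\end{remark}

It remains to check that the algebraic structure does not depend on the choice of $\eta$.

\begin{proof}[Proof of Theorem \ref{t:main}(2)]
By \eqref{e:union}, every regular section of $-mK_X$ lies in $R_m$. Conversely, let $\sigma$ be a holomorphic section of $-mK_X$ which is an eigenvector of $\T$. Then $\LL_{Z_\eta}\sigma=a\sigma$ for an integer $a$. The holomorphic section $\p_w^{\otimes m}\otimes\sigma$ of $-mK_W$ is an eigenvector of $\LL_{\hat Z}$ with eigenvalue $a-m$. By \eqref{e:dictionary} it defines a holomorphic section of $-mK_{\oX}+(a-m)D$ extending $\sigma$. This section is algebraic by GAGA, so $\sigma$ is regular. In particular $R=R_0$. Since $\pi$ is projective, $Y$ is affine and $-K_X$ is $\pi$-ample, we conclude that $X=\Proj\bigoplus_mR_m$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:morse}}

We follow the method of \cite{AB,Kirwan}. Write $\mathcal H$ for $S^1$-equivariant cohomology with rational coefficients, and $P$ for its Poincar\'e series. These groups are modules over $\Q[x]$, with $\deg x=2$. Put $M=\{h\le c\}$. For a critical component $Q\subset M$ we have $\mathcal H(Q)=H^*(Q;\Q)[x]$. Let $p_Q(t)$ be the ordinary Poincar\'e polynomial of $Q$.

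The circle acts on the positive and negative normal bundles of $Q$ without non-zero fixed vectors. They are therefore complex vector bundles, of ranks $n_Q^\pm$, with non-zero weights. Their equivariant Euler classes $e_Q^\pm$ are polynomials in $x$ whose leading coefficient is the product of the weights. So they are not zero divisors in $\mathcal H(Q)$.

Let $a<a'\le c$ be regular values with exactly one critical value between them, and put $M_a=\{h\le a\}$. Morse--Bott theory and the Thom isomorphism give
\[
\mathcal H^*(M_{a'},M_a)\cong\bigoplus_{a<h(Q)<a'}\mathcal H^{*-2n^-_Q}(Q).
\]
The composite $\mathcal H(M_{a'},M_a)\to\mathcal H(M_{a'})\to\bigoplus\mathcal H(Q)$ is multiplication by the classes $e_Q^-$, so it is injective. The long exact sequence of the pair thus reduces to
\[
0\to\mathcal H(M_{a'},M_a)\to\mathcal H(M_{a'})\to\mathcal H(M_a)\to0 .
\]
Put $M^a=\{a\le h\le c\}$. The same argument for $-h$, with the classes $e_Q^+$, gives
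\[
0\to\mathcal H(M^a,M^{a'})\to\mathcal H(M^a,\p M)\to\mathcal H(M^{a'},\p M)\to0 .
\]
By induction over the critical values, $\mathcal H(M)$ and $\mathcal H(M,\p M)$ are free $\Q[x]$-modules, with
\[
P(M)=\sum_Q\frac{t^{2n_Q^-}p_Q(t)}{1-t^2},\qquad P(M,\p M)=\sum_Q\frac{t^{2n_Q^+}p_Q(t)}{1-t^2}.
\]

The action on $\p M$ has finite stabilizers, so $\mathcal H(\p M)=H^*(\p M/S^1;\Q)$. This space is finite-dimensional, hence a torsion module. The connecting homomorphism from it to the free module $\mathcal H(M,\p M)$ must then vanish. Consequently
\[
P(\p M)=P(M)-P(M,\p M)=\sum_Qp_Q(t)\,\frac{t^{2n_Q^-}-t^{2n_Q^+}}{1-t^2}.
\]
Both sides are polynomials, and evaluating at $t=1$ proves the lemma. \qed

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

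\bibitem{Baily} W.~L. Baily, \emph{On the imbedding of $V$-manifolds in projective space}, Amer. J. Math. \textbf{79} (1957), 403--430.

\bibitem{BFK} M.~Ballard, D.~Favero and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019), 235--303.

\bibitem{Birkar} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem{BL} H.~Blum and Y.~Liu, \emph{The normalized volume of a singularity is lower semicontinuous}, J. Eur. Math. Soc. \textbf{23} (2021), 1225--1256.

\bibitem{CZ} H.-D. Cao and D.~Zhou, \emph{On complete gradient shrinking Ricci solitons}, J. Differential Geom. \textbf{85} (2010), 175--185.

\bibitem{GHK} R.~Goldin, T.~S. Holm and A.~Knutson, \emph{Orbifold cohomology of torus quotients}, Duke Math. J. \textbf{139} (2007), 89--139.

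\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Geometric quantization and multiplicities of group representations}, Invent. Math. \textbf{67} (1982), 515--538.

\bibitem{HZ} M.~Hallgren and J.~Zhang, \emph{Singular K\"ahler--Ricci shrinkers and polarized Fano fibrations}, arXiv:2605.25213.

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015), 871--912.

\bibitem{Hattori} A.~Hattori, \emph{$S^1$-actions on unitary manifolds and quasi-ample line bundles}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{31} (1985), 433--486.

\bibitem{HNP} J.~Hilgert, K.-H. Neeb and W.~Plank, \emph{Symplectic convexity theorems and coadjoint orbits}, Compositio Math. \textbf{94} (1994), 129--180.

\bibitem{Kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

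\bibitem{Kiselman} C.~O. Kiselman, \emph{The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. \textbf{49} (1978), 137--148.

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem{Lerman} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. \textbf{2} (1995), 247--258.

\bibitem{LZ} Y.~Li and J.~Zhang, \emph{Scalar curvature bounds and tangent cones for K\"ahler--Ricci shrinkers}, arXiv:2610.05643.

\bibitem{Orb} \emph{Orbifold K\"ahler--Ricci shrinker surfaces with isolated singularities}, preprint, arXiv:2612.46363.

\bibitem{SZ} S.~Sun and J.~Zhang, \emph{K\"ahler--Ricci shrinkers and Fano fibrations}, arXiv:2410.09661.

\bibitem{Zhang} Z.-H. Zhang, \emph{On the completeness of gradient Ricci solitons}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2755--2759.

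\end{thebibliography}

\end{document}
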